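\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\dz}{\partial_z}
\newcommand{\dzb}{\partial_{\overline z}}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\hz}{\widehat z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Partial Cauchy data in two dimensions]
{A short proof of global uniqueness from partial Cauchy data in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Imanuvilov, Uhlmann and Yamamoto
that, in a smooth bounded planar domain, the Cauchy data of the Schr\"odinger
equation on any nonempty open part of the boundary determine the potential.
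The domain may be multiply connected, and the proof applies to complex
potentials in $L^p$, $p>2$. We integrate the gradient of the difference of two
solutions along a short segment through a saddle point of the weight. This
shows that a $\overline\partial$-primitive of the difference of the potentials
vanishes at that point. The argument needs no Morse condition, no stationary
phase expansion and no rate of decay for the remainders.
\end{abstract}

\maketitle

\section{\bf Introduction}

This paper concerns the recovery of the potential $q$ in the planar equation
$(\Delta+q)u=0$ when only a part of the boundary is accessible. The question
goes back to Calder\'on \cite{C}, who asked whether boundary voltages and
currents determine a conductivity $\gamma$. The substitution
$q=-\Delta\sqrt\gamma/\sqrt\gamma$ links the two problems.

With data on the whole boundary, uniqueness in dimensions $n\ge3$ is due to
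Sylvester and Uhlmann \cite{SU}. In the plane, conductivities were treated by
Nachman \cite{N} and, in the class $L^\infty$, by Astala and P\"aiv\"arinta
\cite{AP}. Bukhgeim \cite{Bu} handled general planar potentials by introducing
holomorphic phases with a critical point. His theorem was extended to $L^p$
potentials for $p>2$ in \cite{BIY}, for $p>4/3$ in \cite{BTW}, and recently
for $p>1$ in \cite{CW} and \cite{F}.

We turn to partial data. Let $\Omega\subset\R^2$ be a bounded domain with smooth
boundary and outward unit normal $\nu$. Let $\tG$ be a nonempty open subset of
$\partial\Omega$ and put $\Gamma_0=\partial\Omega\setminus\tG$. For a
complex-valued $q\in L^p(\Omega)$, $p>2$, define
$$
\mathcal C_q=\left\{\left(u|_{\tG},\partial_\nu u|_{\tG}\right)\ \middle|\
u\in H^1(\Omega),\ (\Delta+q)u=0\text{ in }\Omega,\ u|_{\Gamma_0}=0\right\}.
$$
Here $\Delta u\in L^2(\Omega)$, so Green's formula defines
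$\partial_\nu u\in H^{-1/2}(\partial\Omega)$.

\begin{theorem}\label{main}
Let $q_1,q_2\in L^p(\Omega)$, $p>2$, be complex-valued. If
$\mathcal C_{q_1}=\mathcal C_{q_2}$, then $q_1=q_2$.
\end{theorem}

For $q_1,q_2\in C^{1+\alpha}(\overline\Omega)$ this is the main theorem of
Imanuvilov, Uhlmann and Yamamoto \cite[Theorem 1.1]{IUY}. As there, $\Omega$
need not be simply connected, $\tG$ may miss entire components of
$\partial\Omega$, and zero may be a Dirichlet eigenvalue. We refer to
\cite{IUY} for the applications to isotropic and anisotropic conductivities.

Partial data results in dimensions $n\ge3$ include \cite{BuU}, \cite{KSU} and
\cite{I}. In two dimensions, the published version \cite{IUY2} of \cite{IUY}
assumes $q_j\in C^{2+\alpha}(\overline\Omega)$. Guillarmou and Tzou \cite{GT}
proved the theorem for real $C^{1+\alpha}$ potentials on Riemann surfaces, with
a more geometric construction of the phase, and Tzou \cite{T} added magnetic
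potentials by a reflection argument. Imanuvilov and Yamamoto \cite{IY} lowered
the regularity in planar domains to $W^{1,p}$, $p>2$. This is the weakest
hypothesis that we have found in the literature for arbitrary $\tG$.

The earlier proofs insert two complex geometrical optics solutions, with a large
parameter $\tau$, into the identity $\int_\Omega(q_1-q_2)u_1u_2\,dx=0$. They
read off $q_1-q_2$ at a critical point of the phase from the term of order
$1/\tau$. The solutions must therefore be known up to $o(1/\tau)$, which
requires several correction terms. All the critical points enter the
analysis, so the phase must also be perturbed to a Morse function.

We do not use that identity. Given a holomorphic phase $\Phi=\varphi+i\psi$
which is real on $\Gamma_0$, we construct a single solution
$u_1=e^{\tau\varphi}(\sin\tau\psi+o(1))$. Let $u_2$ be a solution for $q_2$ with
the same data, and let $V_\tau$ and $Q$ be the real parts of $u_1-u_2$ and
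$q_1-q_2$. We show that $e^{-\tau\Phi}\dz V_\tau$ converges to a function $w$
which does not depend on $\Phi$ and satisfies $\dzb w=\frac i8Q$. In the two
valleys next to a saddle point $\hz$ of $\varphi$, the function $V_\tau$ is
exponentially smaller than $e^{\tau\varphi(\hz)}$. On the other hand, Laplace's
method expresses its increment from one valley to the other through $w(\hz)$.
Comparing the two gives $w(\hz)=0$. Thus the unknown appears at leading order,
and $o(1)$ remainders suffice. The other critical points play no role, so we can
take for $\Phi$ an explicit cubic polynomial in one fixed holomorphic function.

Several ingredients are borrowed. Phases with critical points, and the
inversion of the conjugated Laplacian by two Cauchy transforms separated by an
oscillating factor, come from \cite{Bu}. Phases that are real on $\Gamma_0$,
the form of the leading term of $u_1$, and Carleman estimates with such weights
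come from \cite{IUY}. Riemann--Lebesgue arguments for these phases appear in
\cite{IUY2}. Right inverses of $\overline\partial$ with real values on
$\Gamma_0$ are obtained in \cite{GT} and \cite{T} from the boundary
Riemann--Roch theorem, and the condition $\psi(\hz)\ne0$ is also found in
\cite{GT}. A primitive of $q_1-q_2$ is the central object of \cite{F}, where it
is studied with full data and linear phases. The new step is the saddle point
argument of Section 4, together with the simplifications that it permits. The
proof relies on none of these papers. It uses only textbook facts about Sobolev
spaces, the Dirichlet problem and the Cauchy transform.

Section 2 contains a right inverse of the conjugated Laplacian and the Carleman
estimate dual to it. The solutions are constructed in Section 3, and
Theorem \ref{main} is proved in Section 4. The Appendix solves the
Cauchy--Riemann equation with real values on $\Gamma_0$.

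\section{\bf A Carleman estimate with degenerate weights}

\noindent{\bf Notations.}
We identify $(x_1,x_2)$ with $z=x_1+ix_2$ and the normal with
$\nu=\nu_1+i\nu_2$. We write $\dz=\frac12(\partial_{x_1}-i\partial_{x_2})$ and
$\dzb=\frac12(\partial_{x_1}+i\partial_{x_2})$, so that $\Delta=4\dz\dzb$ and
\begin{equation}\label{stokes}
\int_\Omega\dzb g\,dx=\frac12\int_{\partial\Omega}\nu g\,d\sigma,
\qquad g\in W^{1,1}(\Omega).
\end{equation}
Function spaces are taken over $\Omega$, the norm of $L^a$ is $\|\cdot\|_a$,
and $\rightharpoonup$ denotes weak convergence. Constants $C$ do not depend on
$\tau$. We may assume $p<\infty$, and we fix exponents $s,t,t'$ with
$$
2<s<p,\qquad \frac1s=\frac1p+\frac1t,\qquad \frac1t+\frac1{t'}=1 .
$$
Then $2<t<\infty$, and multiplication by $q_j$ maps $L^t$ boundedly into
$L^s\subset L^2\subset L^{t'}$. (For bounded potentials one can simply take
$s=t=4$.)

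\medskip

The Cauchy transforms
$$
\dzb^{-1}g(z)=\frac1\pi\int_\Omega\frac{g(\zeta)}{z-\zeta}\,d\xi_1d\xi_2
\quad(\zeta=\xi_1+i\xi_2),\qquad
\dz^{-1}g=\overline{\dzb^{-1}\overline g}
$$
are right inverses of $\dzb$ and $\dz$, and they are bounded from $L^a$ to
$W^{1,a}$ for $1<a<\infty$; see \cite[Chapter 4]{AIM}. By the
Rellich--Kondrachov and Morrey theorems \cite[Chapter 5]{E}, the maps
\begin{equation}\label{compact}
\dz^{-1}:L^{t'}\to L^2,\qquad \dzb^{-1}:L^s\to C(\overline\Omega),\qquad
H^1\hookrightarrow L^t
\end{equation}
are compact.

We call $\Phi=\varphi+i\psi$, with $\varphi$ and $\psi$ real, a {\it phase} if
\begin{equation}\label{phase}
\Phi\in C^\infty(\overline\Omega)\text{ is holomorphic in $\Omega$ and
nonconstant},\qquad \psi|_{\Gamma_0}=0 .
\end{equation}
Nothing is assumed about its critical points. Every phase satisfies
\begin{equation}\label{RL}
\int_\Omega e^{i\tau\psi}g\,dx\to0\quad\text{as }|\tau|\to\infty,
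\qquad g\in L^1 .
\end{equation}
Indeed, one integration by parts proves this for those $g\in C_0^\infty(\Omega)$
whose support avoids the zeros of $|\nabla\psi|=|\Phi'|$. These zeros are
isolated in $\Omega$, so such $g$ are dense in $L^1$.

The topology of $\Omega$ enters only through the following statement, which is
proved in the Appendix.

\begin{proposition}\label{CR}
{\bf A)} There exists a phase.

{\bf B)} There is a bounded $\R$-linear operator $B:L^2\to H^1$ such that
$$
\dzb Bg=g\ \text{ in }\Omega,\qquad \im Bg=0\ \text{ on }\Gamma_0,
\qquad g\in L^2 .
$$
\end{proposition}

We fix $B$ once and for all. In the next two propositions $\Phi$ is any phase.

\begin{proposition}\label{green}
For each $\tau\in\R$ there is a bounded linear operator $G_\tau:L^{t'}\to H^1$
such that
\begin{equation}\label{Geq}
\Delta(e^{\tau\varphi}G_\tau f)=e^{\tau\varphi}f\ \text{ in }\Omega,\qquad
G_\tau f|_{\Gamma_0}=0 .
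\end{equation}
Its norm $\varepsilon(\tau)$ as an operator from $L^{t'}$ to $L^t$ tends to zero
as $|\tau|\to\infty$.
\end{proposition}

\begin{proof}
It suffices to treat real $f$ and to extend $G_\tau$ by complex linearity. Put
$$
g=\dz^{-1}(e^{i\tau\psi}f),\qquad m=B(ie^{-2i\tau\psi}g),\qquad
G_\tau f=\tfrac14\im(e^{i\tau\psi}m).
$$
Since $\Phi$ is holomorphic,
$$
\tfrac14\Delta(e^{\tau\Phi}m)=\dz(e^{\tau\Phi}\dzb m)
=i\dz(e^{\tau\overline\Phi}g)=ie^{\tau\overline\Phi}e^{i\tau\psi}f
=ie^{\tau\varphi}f .
$$
The imaginary part of this identity is the equation in (\ref{Geq}). The boundary
condition holds because $\psi=0$ and $m$ is real on $\Gamma_0$.

Let $|\tau_n|\to\infty$, let $f_n$ be real and bounded in $L^{t'}$, and let
$g_n,m_n$ be the corresponding functions. By (\ref{compact}), a subsequence of
$g_n$ converges in $L^2$. Along it, $e^{-2i\tau_n\psi}g_n\rightharpoonup0$ in
$L^2$ by (\ref{RL}). Hence $m_n\rightharpoonup0$ in $H^1$, and
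$\|m_n\|_t\to0$ by (\ref{compact}). Since the sequences were arbitrary,
$\varepsilon(\tau)\to0$.
\end{proof}

The Carleman estimate follows by duality.

\begin{proposition}\label{carleman}
If $v\in H^2\cap H^1_0$ and $\partial_\nu v=0$ on $\tG$, then
$$
\|e^{-\tau\varphi}v\|_t\le\varepsilon(-\tau)\,
\|e^{-\tau\varphi}\Delta v\|_{t'} .
$$
\end{proposition}

\begin{proof}
For $f\in C_0^\infty(\Omega)$ put $U=e^{-\tau\varphi}G_{-\tau}f\in H^1$. On
$\partial\Omega$ we have $v=0$ and $U\partial_\nu v=0$, so Green's formula gives
$$
\int_\Omega e^{-\tau\varphi}vf\,dx=\int_\Omega v\Delta U\,dx
=\int_\Omega U\Delta v\,dx
=\int_\Omega(G_{-\tau}f)\,e^{-\tau\varphi}\Delta v\,dx .
$$
Apply H\"older's inequality and take the supremum over $\|f\|_{t'}\le1$.
\end{proof}

\section{\bf Complex geometrical optics solutions}

In this section $\Phi$ is any phase and $\tau\to+\infty$.

\begin{proposition}\label{cgo}
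For large $\tau$ there is a function $u_1\in H^1$ with $(\Delta+q_1)u_1=0$ and
$u_1|_{\Gamma_0}=0$, of the form
$$
u_1=e^{\tau\varphi}(\sin\tau\psi+r_\tau),\qquad \|r_\tau\|_t\to0 .
$$
\end{proposition}

\begin{proof}
The operator $r\mapsto G_\tau(q_1r)$ has norm at most $C\varepsilon(\tau)$ on
$L^t$. For large $\tau$, the Neumann series therefore solves
$$
r_\tau=-G_\tau\bigl(q_1(\sin\tau\psi+r_\tau)\bigr)
$$
with $\|r_\tau\|_t\le C\varepsilon(\tau)$. Being in the range of $G_\tau$, the
function $r_\tau$ belongs to $H^1$ and vanishes on $\Gamma_0$. The function
$e^{\tau\varphi}\sin\tau\psi=\im e^{\tau\Phi}$ is harmonic and also vanishes on
$\Gamma_0$. Now (\ref{Geq}) gives $\Delta u_1=-q_1u_1$.
\end{proof}

From here on we assume $\mathcal C_{q_1}=\mathcal C_{q_2}$ and write
$q=q_1-q_2$.

\begin{proposition}\label{difference}
For large $\tau$ there is a function $v_\tau\in H^2\cap H^1_0$ with
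$\partial_\nu v_\tau=0$ on $\tG$ such that
\begin{equation}\label{vsmall}
\|e^{-\tau\varphi}v_\tau\|_t\to0,\qquad
\|e^{-\tau\varphi}\Delta v_\tau+q\sin\tau\psi\|_s\to0 .
\end{equation}
\end{proposition}

\begin{proof}
By assumption there is a solution $u_2\in H^1$ of $(\Delta+q_2)u_2=0$ which
vanishes on $\Gamma_0$ and has the same Cauchy data on $\tG$ as $u_1$. Then
$v_\tau=u_1-u_2$ belongs to $H_0^1$, its normal derivative vanishes on $\tG$,
and $\Delta v_\tau=-qu_1-q_2v_\tau\in L^2$. Regularity for the Dirichlet problem
\cite[Section 6.3]{E} gives $v_\tau\in H^2$. We write the equation as
\begin{equation}\label{veq}
e^{-\tau\varphi}\Delta v_\tau+q\sin\tau\psi=-qr_\tau-q_2e^{-\tau\varphi}v_\tau .
\end{equation}
Proposition \ref{carleman} yields
$\|e^{-\tau\varphi}v_\tau\|_t\le
C\varepsilon(-\tau)(1+\|e^{-\tau\varphi}v_\tau\|_t)$, which proves the first
limit in (\ref{vsmall}). The second then follows from (\ref{veq}).
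\end{proof}

\section{\bf Proof of the theorem}

Let $Q=\re q$ and $V_\tau=\re v_\tau$. Since $\varphi$ and $\sin\tau\psi$ are
real, all the conclusions of Proposition \ref{difference} hold for the real pair
$(Q,V_\tau)$ in place of $(q,v_\tau)$. We use nothing else, so the argument
applies equally to the imaginary parts, and it is enough to prove $Q=0$.

We first work with a general phase, and choose it at the end. Put
$$
w_\tau=e^{-\tau\Phi}\dz V_\tau\in H^1 .
$$

\begin{proposition}\label{limit}
There is a function $w\in C(\Omega)$ with $\dzb w=\frac i8Q$ such that, for
every phase $\Phi$, the functions $w_\tau$ are continuous in $\Omega$ and
converge to $w$ locally uniformly as $\tau\to+\infty$.
\end{proposition}

\begin{proof}
We have $4\dzb w_\tau=e^{-i\tau\psi}e^{-\tau\varphi}\Delta V_\tau$. By
(\ref{vsmall}) this differs from
$$
-Qe^{-i\tau\psi}\sin\tau\psi=\tfrac i2Q\,(1-e^{-2i\tau\psi})
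$$
by a function tending to zero in $L^s$. Hence, by (\ref{RL}),
\begin{equation}\label{weak}
\dzb w_\tau\rightharpoonup\tfrac i8Q\quad\text{in }L^s .
\end{equation}

Since $V_\tau$ vanishes on $\partial\Omega$, we have
$2\nu w_\tau=e^{-\tau\Phi}\partial_\nu V_\tau$ there. This function is zero on
$\tG$ and real on $\Gamma_0$. So for $g\in L^2$ the product $\nu w_\tau Bg$ is
real on all of $\partial\Omega$. Applying (\ref{stokes}) to $w_\tau Bg$ and
taking imaginary parts, we obtain
$$
\im\int_\Omega w_\tau g\,dx=-\im\int_\Omega(\dzb w_\tau)\,Bg\,dx
\longrightarrow-\frac18\re\int_\Omega Q\,Bg\,dx .
$$
The limit is a bounded $\R$-linear functional of $g\in L^2$ which does not
involve $\Phi$. It therefore equals $\im\int_\Omega wg\,dx$ for a unique
$w\in L^2$, the same for all phases. Thus $w_\tau\rightharpoonup w$ in $L^2$,
and $\dzb w=\frac i8Q$ by (\ref{weak}).

Finally, write $w_\tau=\dzb^{-1}(\dzb w_\tau)+h_\tau$. The first term converges
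in $C(\overline\Omega)$, by (\ref{weak}) and (\ref{compact}). The functions
$h_\tau$ are holomorphic and converge weakly in $L^2$. They therefore converge
locally uniformly, by the mean value property and Montel's theorem.
\end{proof}

\begin{proposition}\label{saddle}
Let $\hz\in\Omega$, and suppose that some phase satisfies
\begin{equation}\label{crit}
\Phi'(\hz)=0,\qquad \Phi''(\hz)\ne0,\qquad \psi(\hz)\ne0 .
\end{equation}
Then $w(\hz)=0$.
\end{proposition}

\begin{proof}
Choose $\theta\in\C$ with $\theta^2\Phi''(\hz)=-2$, and put $z(y)=\hz+y\theta$
for real $y$. Then
$$
\Phi(z(y))-\Phi(\hz)=-y^2+O(y^3).
$$
Fix $\delta>0$ so small that $z(y)\in\Omega$ and
$\varphi(z(y))\le\varphi(\hz)-y^2/2$ for $|y|\le\delta$.

The function $V_\tau$ is real and $\dz V_\tau=e^{\tau\Phi}w_\tau$ is
continuous. So $V_\tau\in C^1(\Omega)$ and
$\frac d{dy}V_\tau(z(y))=2\re(\theta e^{\tau\Phi}w_\tau)(z(y))$. Integrating
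over $[-\delta,\delta]$ gives
\begin{equation}\label{increment}
\sqrt\tau\,e^{-\tau\varphi(\hz)}
\bigl(V_\tau(z(\delta))-V_\tau(z(-\delta))\bigr)
=2\re\bigl(\theta e^{i\tau\psi(\hz)}J_\tau\bigr),
\end{equation}
where
$$
J_\tau=\sqrt\tau\int_{-\delta}^{\delta}
e^{\tau(\Phi(z(y))-\Phi(\hz))}\,w_\tau(z(y))\,dy .
$$
Substitute $y=\eta/\sqrt\tau$. By Proposition \ref{limit}, the new integrand is
bounded by $Ce^{-\eta^2/2}$ and tends pointwise to $e^{-\eta^2}w(\hz)$. Hence
$J_\tau\to\sqrt\pi\,w(\hz)$.

The left side of (\ref{increment}) tends to zero. To see this, take fixed discs
$D_\pm\Subset\Omega$, centred at $z(\pm\delta)$, on which
$\varphi\le\varphi(\hz)-\delta^2/4$. Using (\ref{vsmall}) and
$|\nabla V_\tau|=2e^{\tau\varphi}|w_\tau|$, we get
$$
|V_\tau(z(\pm\delta))|\le
C\Bigl(\int_{D_\pm}|V_\tau|\,dx+\sup_{D_\pm}|\nabla V_\tau|\Bigr)
\le Ce^{\tau(\varphi(\hz)-\delta^2/4)} .
$$

It follows that $\re(\theta e^{i\tau\psi(\hz)}w(\hz))\to0$ as $\tau\to+\infty$.
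Since $\psi(\hz)\ne0$, the factor $e^{i\tau\psi(\hz)}$ takes every value on the
unit circle for arbitrarily large $\tau$. Therefore $w(\hz)=0$.
\end{proof}

\noindent{\bf End of proof of Theorem \ref{main}.}
Let $F$ be a phase, as provided by Proposition \ref{CR} A). Since $F$ is
holomorphic and nonconstant, the points $\hz$ with $F'(\hz)\ne0$ and
$\im F(\hz)\ne0$ are dense in $\Omega$. For such a point write
$F(\hz)=\lambda+i\mu$ with $\lambda,\mu$ real, and set
$$
\Phi=\tfrac13(F-\lambda)^3+\mu^2(F-\lambda).
$$
This cubic has real coefficients, so $\Phi$ satisfies (\ref{phase}). Moreover
$\Phi'=((F-\lambda)^2+\mu^2)F'$, and
$$
\Phi'(\hz)=0,\qquad \Phi''(\hz)=2i\mu F'(\hz)^2\ne0,\qquad
\psi(\hz)=\tfrac23\mu^3\ne0 .
$$
By Proposition \ref{saddle}, the continuous function $w$ vanishes on a dense
subset of $\Omega$. Hence $w\equiv0$, and $Q=-8i\dzb w=0$. The same argument
gives $\im q=0$, so $q_1=q_2$. \qed

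\section{\bf Appendix}

Here we prove Proposition \ref{CR}. Let $\Sigma_0,\dots,\Sigma_N$ be the
components of $\partial\Omega$, with $\Sigma_0$ the outer one. For
$1\le j\le N$ let $\omega_j\in C^\infty(\overline\Omega)$ be the harmonic
function equal to $1$ on $\Sigma_j$ and to $0$ on the other components. For a
real harmonic function $h\in H^1$ put
$$
Ph=\Bigl(\int_\Omega\nabla h\cdot\nabla\omega_j\,dx\Bigr)_{j=1}^N\in\R^N .
$$
By Green's formula, the $j$th entry is the flux of $\nabla h$ through
$\Sigma_j$, or through any nearby parallel curve in $\Omega$. Up to sign, it is
the period of the harmonic conjugate of $h$ around the $j$th hole.

Consequently, if $Ph=0$, there is a unique holomorphic function $Hh$ with
$\im Hh=h$ and $\int_\Omega\re Hh\,dx=0$. We have $(Hh)'=2i\dz h$. Hence
$\|Hh\|_{H^1}\le C\|h\|_{H^1}$ by Poincar\'e's inequality, and $Hh$ is smooth up
to the boundary whenever $h$ is. If $N=0$, the condition $Ph=0$ is void.

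Let $\mathcal E\subset C^\infty(\overline\Omega)$ be the space of real harmonic
functions whose boundary values belong to $C_0^\infty(\tG)$.

\begin{proof}[Proof of Proposition \ref{CR}]
A) The space $\mathcal E$ is infinite-dimensional, so it contains a nonconstant
function $h$ with $Ph=0$. Then $Hh$ is a phase.

B) We first check that $P(\mathcal E)=\R^N$. Let $c\in\R^N$ be orthogonal to
$P(\mathcal E)$ and put $\omega=\sum_jc_j\omega_j$. Then
$$
0=\int_\Omega\nabla h\cdot\nabla\omega\,dx
=\int_{\partial\Omega}h\,\partial_\nu\omega\,d\sigma,\qquad h\in\mathcal E,
$$
so $\partial_\nu\omega=0$ on $\tG$. The tangential derivative vanishes too,
because $\omega$ is locally constant on $\partial\Omega$. Thus the holomorphic
function $\dz\omega$ vanishes on an arc of $\partial\Omega$. Its extension by
zero across that arc is holomorphic, by (\ref{stokes}), and so
$\dz\omega\equiv0$. The real function $\omega$ is therefore constant. It
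vanishes on $\Sigma_0$, whence $c=0$.

Choose a linear map $S:\R^N\to\mathcal E$ with $PS=I$. Given $g\in L^2$, let
$h\in H^1$ be the harmonic function with the same boundary values as
$\im\dzb^{-1}g$. Then $P(h-SPh)=0$, and we may define
$$
Bg=\dzb^{-1}g-H(h-SPh).
$$
Each step is bounded and $\R$-linear, so $B:L^2\to H^1$ is bounded. Clearly
$\dzb Bg=g$. On $\partial\Omega$ we have $\im Bg=SPh$, which vanishes on
$\Gamma_0$.
\end{proof}

\end{document}
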